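\documentclass[a4paper,amsfonts,amssymb,amsmath,reprint,nofootinbib]{revtex4-1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nex}{N_f^{\rm ex}}

\begin{document}
\title{Asymptotically Optimal Fragmentation of Vibrational Hamiltonians\\ for Bosonic Quantum Devices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anharmonic vibrational dynamics can be simulated on a bosonic quantum device by splitting the Hamiltonian into solvable fragments, each a layer of Kerr interactions rotated by a Bogoliubov transform. These fragments have so far been found by greedy optimization [S. Malpathak, S. D. Kallullathil, A. F. Izmaylov, J. Phys. Chem. Lett. 16, 1855 (2025)], with no bound on their number. We determine how many are needed for a quartic force field on $N$ modes. For two-mode couplings, three anharmonic fragments given in closed form reach any tolerance, independently of $N$. For three-mode couplings the optimal number is $\Theta(N)$. For general couplings it is $(1+o(1))N^2/36$: this many suffice for every force field and are necessary for almost every one. Exact decompositions with finite squeezing have the same orders of growth. For symmetry-adapted force fields of H$_2$O, H$_2$S and CO$_2$ and a model of tropolone, the reported totals of 7, 7, 4 and 4 fragments fall to 3, 3, 3 and 2. The proof also shows that the maximum real Waring rank of quartic forms is asymptotic to the generic rank.
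\end{abstract}

\maketitle

\section{Introduction}

Bosonic quantum devices store each molecular vibration in an oscillator mode, so no boson-to-qubit mapping is required \cite{liu}. Harmonic motion then needs only Gaussian gates. Anharmonicity needs non-Gaussian gates, which are harder to realize, and their number is a natural measure of the cost of a simulation.

Malpathak, Kallullathil and Izmaylov (MKI) gave a general digital scheme for quartic force fields \cite{mki}. Building on the Cartan subalgebra approach \cite{yen}, they write
\begin{align}
 H \approx H_0+\sum_{k=1}^{K} H_k, \qquad H_k=\mathcal U_k D_k\,\mathcal U_k^\dagger . \label{eq:frag}
\end{align}
Here $H_0$ is quadratic, $\mathcal U_k$ is a real Bogoliubov unitary, and $D_k$ is a sum of Kerr and cross-Kerr terms. The fragments are fitted one at a time until the residual falls below a tolerance. The scheme has since been used for excited states \cite{jost}, but it comes with no guarantee of convergence and no bound on $K$.

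Other work compiles anharmonic phases with an ancilla qubit, by Fourier synthesis \cite{chal,mcgarry}, quantum signal processing \cite{hong1,hong2} or Rabi control \cite{yang}. The optimality results there concern the strength and precision of individual phase gates. Photonic compilers expand the potential into powers of quadratures \cite{kala,naeij}, where the gate count is a Waring rank \cite{hanamura}. Optimal non-Gaussian gate counts are also known for arbitrary unitaries on dual-rail qubits \cite{wei}. To our knowledge, the number of fragments that Eq.~\eqref{eq:frag} requires has not been determined.

Here we determine it for the fragments and stopping rule of MKI, with no ancillas. The main idea is to start from large fragments that cancel one another and to encode the potential in small changes of their Bogoliubov transforms. A greedy search does not look for such decompositions, because it asks each fragment to reduce the residual by itself. Table~\ref{tbl:main} collects the resulting bounds.

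Section~\ref{sec:theory} constructs the fragments and the propagator. Section~\ref{sec:results} proves the lower bounds and revisits the systems studied by MKI, and Sec.~\ref{sec:conc} discusses what remains open. Longer proofs are in the appendices. All results are analytical.

\begin{table*}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Couplings & Lower bound on $N_f$ & Upper bound on $N_f$ & Upper bound on $\Nex$\\
 & (almost every $V$) & (every $V$) & (every $V$)\\ \hline
two-mode & $2$ & $3$ & $\min(21,\,2N+2)$\\
three-mode & $4N/9$ & $2N+1$ & $4N+2$\\
general, explicit construction & $N^2/36$ & $N^2/6+O(N)$ & $N^2/3+O(N)$\\
general & $N^2/36$ & $(1+o(1))N^2/36$ & $(1+o(1))N^2/12$\\
general, no cross-Kerr gates & $N^2/24$ & $(1+o(1))N^2/24$ & $(1+o(1))N^2/8$\\ \hline
\end{tabular}
\caption{Bounds proved in this work for $N\ge2$ modes. $N_f$ quartic fragments reach every positive tolerance, and $\Nex$ give an exact decomposition. The $o(1)$ terms vanish as $N\to\infty$ and do not depend on $V$.}
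\label{tbl:main}
\end{table*}

\section{Theory}\label{sec:theory}

With $\hbar=1$ and $[q_j,p_k]=i\delta_{jk}$, we consider
\begin{align}
 H=\frac12\sum_{i=1}^N\omega_i\,(p_i^2+q_i^2)+V(q),
\end{align}
where $V$ is a real combination of cubic and quartic monomials. Let $\mathcal P_\nu$ be the space of such $V$ in which each monomial involves at most $\nu$ modes. The molecules of Ref.~\cite{mki} lie in $\mathcal P_2$, and $\mathcal P_4$ contains all quartic force fields.

A real Bogoliubov unitary acts as
\begin{align}
 \mathcal U q\,\mathcal U^\dagger=x=Aq+c,\qquad \mathcal U p\,\mathcal U^\dagger=\pi=A^{-T}p,
\end{align}
with $A$ real and invertible and $c$ real. We call $x$ a \textit{frame}. The singular value decomposition of $A$ gives a circuit of beam splitters and squeezers \cite{braunstein}, and $c$ gives the displacements. A \textit{solvable fragment} is
\begin{align}
 \sum_{a\le b}\eta_{ab}\,\tilde n_a\tilde n_b,\qquad \tilde n_a=\tfrac12(x_a^2+\pi_a^2-1), \label{eq:solv}
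\end{align}
with $\eta$ real. Terms with $a=b$ are Kerr terms, and the others are cross-Kerr terms.

We write $X\simeq Y$ when $X-Y$ has degree at most two in $q$ and $p$. Such differences are absorbed in $H_0$, whose propagator is Gaussian whether or not $H_0$ is positive. Reordering operators lowers the degree by two. Cubic and quartic coefficients can therefore be computed as if $q$ and $p$ commuted, and limits of fragments will always refer to these coefficients.

Let $N_f(V)$ be the least $K$ such that, for every positive tolerance, some sum of $K$ solvable fragments matches the coefficients of $V$ within that tolerance. This is the stopping rule of MKI, imposed at all tolerances. Let $\Nex(V)\ge N_f(V)$ be the least $K$ for which $V\simeq\sum_{k=1}^K H_k$ holds exactly.

\subsection{Coordinate Fragments}\label{sec:coord}

It is convenient to remove the momenta first. A \textit{coordinate fragment} is a polynomial $F=\sum_{a\le b}\eta_{ab}x_a^2x_b^2$ in a frame $x$. For $\xi>0$ define
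\begin{align}
 F(\xi)=\sum_{a\le b}\eta_{ab}\,(x_a^2+\xi\pi_a^2)(x_b^2+\xi\pi_b^2). \label{eq:Fxi}
\end{align}
In the squeezed frame $\xi^{-1/4}x$ we have $x_a^2+\xi\pi_a^2=\xi^{1/2}(2\tilde n_a+1)$. Hence $F(\xi)$ is a solvable fragment up to a constant and terms linear in the $\tilde n_a$. Squeezing and displacement were used in a similar way in Ref.~\cite{yanagimoto} to turn a Kerr gate into a cubic phase gate.

Clearly $F(\xi)\to F$ as $\xi\to0$. Since $F(\xi)$ is quadratic in $\xi$, we also have
\begin{align}
 F=3F(\xi)-3F(2\xi)+F(3\xi)
\end{align}
for every $\xi>0$. Conversely, setting $p=0$ in Eq.~\eqref{eq:solv} leaves a coordinate fragment up to $\simeq$. This proves two rules.
\begin{enumerate}
\item[(R1)] $N_f(V)\le K$ if and only if $V$ is a limit of sums of $K$ coordinate fragments.
\item[(R2)] If $V\simeq F_1+\dots+F_K$ for coordinate fragments $F_k$, then $\Nex(V)\le3K$.
\end{enumerate}
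Both rules remain true if all $\eta$ are required to be diagonal.

\subsection{Exact Fragments with Weak Squeezing}\label{sec:squares}

Electronic Hamiltonians are often written as sums of squares of one-body operators \cite{motta}. Suppose likewise that
\begin{align}
 V\simeq\sum_{l=1}^r\sigma_lQ_l^2, \label{eq:sos}
\end{align}
with real $\sigma_l$ and real polynomials $Q_l(q)$ of degree at most two. These squares are not solvable fragments, because $Q_l$ has no kinetic term. We can supply one to all of them at the cost of two extra fragments. Put $h=|q|^2+|p|^2$ and $g=\sum_l\sigma_l(h+2\epsilon Q_l)$. Expanding the squares gives
\begin{align}
 V\simeq{}&\frac1{\epsilon^2}\sum_{l=1}^r\sigma_l(h+\epsilon Q_l)^2 \notag\\
 &-\frac{(h+\epsilon g)^2-(h-\epsilon g)^2}{4\epsilon^3}. \label{eq:weak}
\end{align}
For small $\epsilon>0$, each operator being squared is a harmonic Hamiltonian with positive mass and a positive definite Hessian. In its normal modes it equals $\sum_a\Omega_a\tilde n_a$ plus a constant, so its square is a solvable fragment up to $\simeq$. This gives a third rule.
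\begin{enumerate}
\item[(R3)] If Eq.~\eqref{eq:sos} holds, then $\Nex(V)\le r+2$.
\end{enumerate}
All squeezing parameters and displacements in Eq.~\eqref{eq:weak} are $O(\epsilon)$, while the Kerr coefficients are $O(\epsilon^{-3})$. A product of two polynomials of degree at most two is a difference of two squares, so a sum of $R$ such products has $\Nex\le2R+2$.

\subsection{Three Fragments for Two-Mode Couplings}\label{sec:two}

Every $V\in\mathcal P_2$ can be written as
\begin{align}
 V=\sum_{i\le j}c_{ij}q_i^2q_j^2+\sum_{i,j}a_{ij}q_i^2q_j+\sum_iq_i^3\ell_i(q),
\end{align}
where the $\ell_i$ are linear forms. The following steps produce three coordinate fragments that depend on a large parameter $\Lambda$.
\begin{enumerate}
\item Take the frames $x_i^{(1)}=q_i$, $x_i^{(2)}=q_i+1$ and $x_i^{(3)}=q_i+v_i$, where $v_j=-j/N$.
\item For $i<j$ set
\begin{align}
 \eta^{(3)}_{ij}&=\frac{a_{ij}-a_{ji}}{2(v_j-v_i)},\quad
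 \eta^{(2)}_{ij}=\frac{a_{ij}}2-v_j\eta^{(3)}_{ij},\notag\\
 \eta^{(1)}_{ij}&=c_{ij}-\eta^{(2)}_{ij}-\eta^{(3)}_{ij}.
\end{align}
\item On the diagonal set
\begin{align}
 \eta^{(1)}_{ii}&=\Lambda,\quad
 \eta^{(3)}_{ii}=\frac{c_{ii}-\Lambda-a_{ii}/4}{1-v_i},\notag\\
 \eta^{(2)}_{ii}&=c_{ii}-\Lambda-\eta^{(3)}_{ii}.
\end{align}
\item Replace the first frame by $x^{(1)}_i=q_i+\ell_i/(4\Lambda)$, which is invertible for large $\Lambda$.
\end{enumerate}
To check the construction, use
\begin{align}
 (q_i+u_i)^2(q_j+u_j)^2\simeq q_i^2q_j^2+2u_jq_i^2q_j+2u_iq_iq_j^2,
\end{align}
which also holds for $i=j$. It shows that steps 1--3 reproduce every $c_{ij}$ and $a_{ij}$ exactly, for any $\Lambda$. Step 4 changes the diagonal part of the first fragment by
\begin{align}
 \Lambda\sum_i\Big[\Big(q_i+\frac{\ell_i}{4\Lambda}\Big)^4-q_i^4\Big]=\sum_iq_i^3\ell_i+O(\Lambda^{-1}).
\end{align}
It changes the off-diagonal part by $O(\Lambda^{-1})$, because those coefficients do not depend on $\Lambda$. By (R1), $N_f(V)\le3$ for every $N$. The parameters take $O(N^2)$ arithmetic operations to compute.

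For an exact decomposition, set $\Lambda=0$ and omit step 4. The missing term is $f'(0)$, where $f(u)=\frac14\sum_i(q_i+u\ell_i)^4$. Any polynomial of degree at most four satisfies
\begin{align}
 f'(0)=\frac{8f(u)-8f(-u)-f(2u)+f(-2u)}{12u}. \label{eq:stencil}
\end{align}
For a fixed small $u\neq0$ this adds four coordinate fragments, so (R2) gives $\Nex\le21$. Also, every monomial of $V$ is divisible by some $q_i^2$. Thus $V$ is a sum of $N$ products, and (R3) gives $\Nex\le2N+2$.

\subsection{Three-Mode and General Couplings}\label{sec:general}

Every $V\in\mathcal P_3$ has the form
\begin{align}
 V=V'+\sum_{i=1}^Nq_i^2B_i+\sum_{i=1}^{N-2}q_iC_i, \label{eq:three}
\end{align}
where $V'\in\mathcal P_2$ and the quadratic forms $B_i$ and $C_i$ do not contain $q_i$. Diagonalizing $B_i$ shows that $q_i^2B_i$ is a coordinate fragment. For the same reason $(q_i+\Lambda)^2C_i/(2\Lambda)$ is one, and it is $\simeq q_iC_i+O(\Lambda^{-1})$. Hence $N_f\le2N+1$. After merging $V'$ into the first sum, $V$ is a sum of at most $2N$ products, so $\Nex\le4N+2$.

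For $V\in\mathcal P_4$, divide the modes into three groups of nearly equal size. Among any four indices, two lie in the same group. The quartic part of $V$ is therefore $\sum q_iq_jB_{ij}$, summed over the $N^2/6+O(N)$ pairs $i\le j$ within groups, with quadratic forms $B_{ij}$. We rewrite it as
\begin{align}
 \sum(|q|^2+q_iq_j)B_{ij}-|q|^2\sum B_{ij}.
\end{align}
A positive definite form and any other quadratic form can be diagonalized in one frame, so each product is a coordinate fragment. The cubic part lies in $\mathcal P_3$ and costs $O(N)$ more. Thus $N_f\le N^2/6+O(N)$, and (R3) gives $\Nex\le N^2/3+O(N)$.

This explicit count can be lowered by a factor of six. Appendix~\ref{app:main} proves the following statement.

\textit{Every $V\in\mathcal P_4$ is $\simeq$ a sum of $(1+o(1))N^2/36$ coordinate fragments. It is also $\simeq$ a sum of $(1+o(1))N^2/24$ coordinate fragments with diagonal $\eta$. Neither count depends on $V$.}

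The proof follows the idea of Sec.~\ref{sec:two}. We find fragments that sum to zero and whose small variations span all quartic forms, with almost no variation wasted. Rules (R1) and (R2) then give the upper bounds in the last two rows of Table~\ref{tbl:main}.

\subsection{Constructing the Propagator}\label{sec:prop}

Large cancelling fragments might be expected to increase the Trotter error. Squeezing removes this effect, because coordinate fragments commute. Write $\sum_{k=1}^KF_k=V+Q+R$, where $Q(q)$ has degree at most two and $R(q)$ is the residual. For $\tau>0$ the circuit
\begin{align}
 \mathcal W=e^{i\tau Q}\,e^{-i\tau F_K(\xi)}\cdots e^{-i\tau F_1(\xi)}
\end{align}
consists of Gaussian gates and $K$ layers of commuting Kerr and cross-Kerr gates.

Let $\psi$ be a Schwartz function, for example a Gaussian wavepacket or a finite superposition of Fock states. Put $\psi_k(u)=\exp(-iuF_k-i\tau\sum_{l<k}F_l)\psi$. These are again Schwartz functions, so they lie in the domain of $F_k(\xi)$. Replacing one factor at a time and using Duhamel's formula gives
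\begin{align}
 \|(\mathcal W-e^{-i\tau V})\psi\|&\le\tau\|R\psi\| \notag\\
 +\sum_{k=1}^K&\int_0^\tau\|(F_k(\xi)-F_k)\psi_k(u)\|\,du.
\end{align}
By Eq.~\eqref{eq:Fxi}, $F_k(\xi)-F_k$ is $\xi$ times a differential operator of order at most four with polynomial coefficients. For fixed $\psi$ and $\xi\le1$, the sum is therefore at most $\xi$ times a polynomial in $\tau$ and the norms of $\eta$, $c$, $A$ and $A^{-1}$.

In our decompositions into coordinate fragments, either $R=0$, or $R=O(\Lambda^{-1})$ with all parameters $O(\Lambda)$. For fixed $V$, $\psi$ and $\tau$, an error $\varepsilon$ is thus reached with $\Lambda=O(1/\varepsilon)$ and a squeezing parameter $\frac14\ln(1/\xi)=O(\log(1/\varepsilon))$. The number of Kerr layers depends on neither $\varepsilon$ nor $\tau$. In particular, three layers implement $e^{-i\tau V}$ to any accuracy for every $V\in\mathcal P_2$. Alternating $\mathcal W$ with the harmonic propagator then approximates the ordinary two-term splitting of $e^{-iHt}$ as closely as desired. The price is an intermediate photon number that may grow polynomially in $1/\varepsilon$.

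\section{Results}\label{sec:results}

We now show that the counts above are optimal in the senses listed in Table~\ref{tbl:main}, and then apply the constructions to specific systems.

\subsection{Optimality of the Fragment Counts}\label{sec:lower}

The lower bounds follow by counting parameters, a standard method in circuit synthesis (see, for example, Ref.~\cite{wei}). In a coordinate fragment, each row of $A$ can be normalized by rescaling $c$ and $\eta$. This leaves $N^2$ parameters in the frame and $N(N+1)/2$ in $\eta$, or $N(3N+1)/2$ in total.

Sums of $K$ fragments thus form a semialgebraic set of dimension at most $KN(3N+1)/2$. Its closure has the same dimension \cite{bcr}. If this is less than $\dim\mathcal P_\nu$, the closure meets $\mathcal P_\nu$ in a set of measure zero. By (R1), almost every $V\in\mathcal P_\nu$ satisfies
\begin{align}
 N_f(V)\ge\frac{2\dim\mathcal P_\nu}{N(3N+1)}. \label{eq:lower}
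\end{align}
Counting monomials gives
\begin{align}
 \dim\mathcal P_2&=N(5N-1)/2,\notag\\
 \dim\mathcal P_3&=N(4N^2+3N+5)/6,\\
 \dim\mathcal P_4&=N(N+1)(N+2)(N+7)/24.\notag
\end{align}
For $N\ge2$, the right side of Eq.~\eqref{eq:lower} exceeds $1$, $4N/9$ and $N^2/36$, respectively. A fragment without cross-Kerr terms has $N(N+1)$ parameters, which gives the bound $N^2/24$. Together with Sec.~\ref{sec:general}, we obtain
\begin{align}
 \max_{V\in\mathcal P_4}N_f(V)=(1+o(1))\frac{N^2}{36}.
\end{align}
Cross-Kerr gates therefore lower the optimal count asymptotically by exactly one third. Appendix~\ref{app:robust} shows that the orders $N$ and $N^2$ remain necessary even if a residual of 25\% is accepted.

The result for diagonal $\eta$ also applies to devices with native quadrature phase gates. Its proof shows that every real quartic form in $N$ variables is a real combination of
\begin{align}
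 (1+o(1))\,N^3/24
\end{align}
fourth powers of real linear forms. This is asymptotic to the generic Waring rank \cite{ah}, so it cannot be improved. The best previous bound we know for all real quartics is twice the generic rank, about $N^3/12$, due to Blekherman and Teitler \cite{bt}. The guaranteed number of single-mode quartic gates in a Waring-based compilation \cite{hanamura} is thus asymptotically halved.

\subsection{Tropolone and Small Molecules}

Table~\ref{tbl:mol} compares our counts with those of MKI. We use only the functional form of each potential, assuming that the molecular force fields respect their point groups. Without that assumption, Sec.~\ref{sec:two} still bounds every total by four.

The tropolone model of Ref.~\cite{mki} has $V\simeq cq_1^4+aq_1^2q_2$. This is the limit of the single coordinate fragment $cq_1^4+aq_1^2(q_2+\Lambda)^2/(2\Lambda)$. For CO, $cq^4+aq^3\simeq c\,(q+a/4c)^4$.

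For CO$_2$, let $q_1$ be the symmetric stretch, $q_2$ the antisymmetric stretch, and $q_3,q_4$ the bends. Symmetry gives $V=\sum_{i\le j}c_{ij}q_i^2q_j^2+q_1\sum_ia_iq_i^2$. One fragment in the frame $(q_1+1,q_2,q_3,q_4)$ supplies all cubic terms, and a second in the frame $q$ corrects the quartic terms. Two quartic fragments also suffice for H$_2$O and H$_2$S, even with three-mode couplings included (Appendix~\ref{app:c2v}).

\begin{table}
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
System & $N$ & MKI, fixed & This work, & This work,\\
 & & tolerance & any tolerance & exact\\ \hline
Tropolone & 2 & 4 & 2 & 4\\
CO & 1 & 2 & 2 & 4\\
H$_2$O & 3 & 7 & 3 & 7\\
H$_2$S & 3 & 7 & 3 & 7\\
CO$_2$ & 4 & 4 & 3 & 6\\ \hline
\end{tabular}
\caption{Total number of fragments, including $H_0$. The MKI values are from the arXiv version of Ref.~\cite{mki}, at tolerance $10^{-2}$ cm$^{-1}$ for tropolone and $0.1$ cm$^{-1}$ otherwise. The last two columns are upper bounds, and the last assumes that $\Gamma$ in Eq.~\eqref{eq:gram} is invertible.}
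\label{tbl:mol}
\end{table}

For the exact counts, write $V\simeq z^T\Gamma z+z^T\ell$, with a vector $z$ of quadratic forms, a vector $\ell$ of linear forms and a symmetric matrix $\Gamma$. We take $z=(q_1^2)$ for tropolone and CO, and $z=(q_1^2,q_2^2,q_3^2+q_4^2)$ for CO$_2$. For H$_2$O and H$_2$S we take $z=(q_1^2,q_1q_2,q_2^2,q_3^2)$, with $q_3$ the antisymmetric stretch. If $\Gamma$ is invertible, as it generically is, then
\begin{align}
 V\simeq(z+\tfrac12\Gamma^{-1}\ell)^T\,\Gamma\,(z+\tfrac12\Gamma^{-1}\ell). \label{eq:gram}
\end{align}
Diagonalizing $\Gamma$ and applying (R3) gives the last column. For tropolone, H$_2$O and H$_2$S, the number of fragments that MKI used for an approximation is already enough for an exact identity with arbitrarily weak squeezing.

\section{Conclusion}\label{sec:conc}

We have determined how the number of solvable fragments of a quartic vibrational Hamiltonian grows with the number of modes. It is at most three for two-mode couplings, of order $N$ for three-mode couplings, and asymptotic to $N^2/36$ in general. Each order of growth is attained by explicit formulas that need only linear algebra, and also by exact decompositions.

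The fragment count is not the whole cost of a simulation. The smallest counts need squeezing, and sometimes displacements, that grow as the tolerance shrinks. The weakly squeezed exact fragments have large coefficients and do not commute, which can increase the number of Trotter steps. We have not studied these trade-offs under hardware noise. The constant $1/36$ is attained by an existence proof, and we make no claim about the value of $N$ at which it overtakes the explicit construction. Also open are the sharp constants for three-mode couplings and for exact decompositions, and whether two fragments always suffice for two-mode couplings.

\appendix

\section{Proof of the Asymptotic Upper Bound}\label{app:main}

The cubic part of $V$ is inexpensive. Write it as $\sum_iq_iC_i$ and diagonalize each $C_i=\sum_a\beta_ay_a^2$ in a linear frame $y$. Then $q_iC_i=f'(0)$ for $f(u)=\frac13\sum_a\beta_a(y_a+uq_i)^3$. Equation~\eqref{eq:stencil} with small $u$, together with $4x^3\simeq(x+1)^4-x^4$, expresses the cubic part by $8N$ coordinate fragments with diagonal $\eta$.

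It remains to treat the space $L$ of real quartic forms, of dimension $d=\binom{N+3}4$. All frames below have $c=0$.

\subsection{Fragments that cancel}

For a frame $x$, let $T(x)\subset L$ be the span of all $x_a^3x_b$ and $x_a^2x_b^2$. Call frames $x^{(1)},\dots,x^{(K)}$ a \textit{null family} if
\begin{align}
 \sum_k\sigma_k\sum_a\big(x_a^{(k)}\big)^4=0
\end{align}
for some signs $\sigma_k=\pm1$. Unions of null families are null, and so are their images under invertible linear changes of variables.

Suppose a null family satisfies $\sum_kT(x^{(k)})=L$. We claim that every element of $L$ is then a sum of $K$ coordinate fragments. Consider the map from the frames and coefficients of $K$ fragments to their sum. At the given frames, with $\eta^{(k)}_{ab}=\sigma_k\delta_{ab}$, its value is zero. Varying the frames produces all $x_a^3x_b$, and varying $\eta$ produces all $x_a^2x_b^2$, so its derivative is onto $L$. Its image therefore contains a neighborhood of zero. Rescaling $\eta$ shows that the image is all of $L$.

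If only diagonal $\eta$ are allowed, the same argument applies with $T(x)$ spanned by the $x_a^3x_b$ alone. The derivative computation is that of Terracini's lemma \cite{guide}. Reference~\cite{bt} also reaches a neighborhood of zero, by subtracting two full decompositions, which doubles the count. We avoid the doubling by using small null families whose spaces $T$ are nearly independent.

\subsection{A small null family}

Fix a power $s$ of four and put $m=s/2+1$. There exist $m$ orthonormal bases of $\mathbb R^s$ such that vectors from different bases have inner product $\pm s^{-1/2}$ \cite{ccks}. We identify their vectors $e_{ja}$ with linear forms, and symmetric matrices with quadratic forms.

Let $\mathcal D_j$ be the space of traceless matrices that are diagonal in basis $j$. The inner product condition makes these spaces mutually orthogonal. Their dimensions add to $m(s-1)=s(s+1)/2-1$, so they decompose the traceless symmetric matrices. Parseval's identity for $yy^T-|y|^2I/s$ gives
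\begin{align}
 \sum_{j,a}(e_{ja}\cdot y)^4=\Big(1+\frac{m-1}s\Big)|y|^4=\frac32|y|^4. \label{eq:design}
\end{align}

Divide the modes into $n=\lfloor N/s\rfloor$ blocks of size $s$. For each $j$, form one frame by using basis $j$ in every block. Form a second by using basis $j$ rotated by $O_\beta\in O(s)$ in block $\beta$. Complete all frames with the leftover coordinates. Equation~\eqref{eq:design} is rotation invariant, so giving the two kinds of frame opposite signs yields a null family of $2m=s+2$ frames.

Let $\mathcal C_\beta$ be the span of the cubes $e_{ja}^3$ in block $\beta$. For blocks $\beta<\gamma$, let $\mathcal Q_{\beta\gamma}=\bigoplus_j\mathcal D_j\otimes\mathcal D_j$, with one factor in each block. Primes denote the rotated versions, and $\mathbb R^s_\gamma$ denotes the linear forms of block $\gamma$. The sum of the spaces $T$ of the family contains
\begin{align}
 W=\bigoplus_{\beta\ne\gamma}(\mathcal C_\beta+\mathcal C'_\beta)\otimes\mathbb R^s_\gamma\ \oplus\ \bigoplus_{\beta<\gamma}(\mathcal Q_{\beta\gamma}+\mathcal Q'_{\beta\gamma}). \label{eq:W}
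\end{align}
The outer sums are direct because their terms have different degrees in the blocks.

To bound $w=\dim W$, choose the $O_\beta$ independently from Haar measure. We use $\dim(X\cap Y)\le\tr P_XP_Y$, where $P_X$ is the orthogonal projector onto $X$.

The Gram matrix of the tensors $e_{ja}^{\otimes3}$ equals $(1-1/s)I$ plus $1/s$ times the Gram matrix of the $e_{ja}$. It is therefore at least $I/2$. Hence $\dim\mathcal C_\beta=ms$, and $P_{\mathcal C}$ is at most twice the sum of the projectors onto these tensors. For unit vectors $e,e'$ we have $\E(e\cdot Oe')^6=15/[s(s+2)(s+4)]$, so
\begin{align}
 \E\tr P_{\mathcal C}P_{\mathcal C'}\le60(ms)^2/s^3=O(s).
\end{align}

The traceless symmetric matrices are irreducible under $O(s)$, so the rotated projector onto $\mathcal D_j$ has mean $I/m$ on that space. By independence of the blocks, $\E P_{\mathcal Q'}=I/m$ on its tensor square. Since $\dim\mathcal Q=m(s-1)^2$, we get $\E\tr P_{\mathcal Q}P_{\mathcal Q'}=(s-1)^2$.

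It follows that some choice of rotations has
\begin{align}
 w&\ge n(n-1)\Big[s\big(2ms-O(s)\big)+\tfrac12(2m-1)(s-1)^2\Big]\notag\\
 &\ge\tfrac32\,sN^2\big(1-O(1/s)\big) \label{eq:w}
\end{align}
for $N\ge s^2$, with absolute implied constants. We fix such a choice, with $s$ large enough that the right side is positive.

\subsection{Copies of the family span almost everything}

In this subsection $s$ is fixed, $N\to\infty$, and constants may depend on $s$. Thus $w=\Theta(N^2)$ and $J=\lceil d/w\rceil=O(N^2)$. We show that there are real invertible substitutions $g_1,\dots,g_J$ with
\begin{align}
 \operatorname{codim}\,(g_1W+\dots+g_JW)=O(N^{4-1/8}). \label{eq:codim}
\end{align}
It is enough to find complex $g_k$. Indeed, the bound says that a certain minor, a polynomial in the entries of the $g_k$, is nonzero. It is then also nonzero for some real invertible matrices.

We take independent Haar-random $g_k\in U(N)$ and adapt the resolvent proof of the Marchenko--Pastur law \cite{mp,bz}. The map $f(q)\mapsto f(b^\dagger)|0\rangle$ identifies the complexification of $L$ with the four-boson space. On it $U(N)$ acts unitarily and irreducibly, and monomials are multiples of Fock states. Let $P_g$ project onto $gW$, so that $\E P_g=(w/d)I$. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms.

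\textit{Compression of a fixed operator.} By Pieri's rule \cite{fh}, the operators on this space split under conjugation into five inequivalent irreducible components $\mathcal V_0,\dots,\mathcal V_4$. The component $\mathcal V_j$ has highest weight vector $R_j=(b_1^\dagger b_N)^j$, and $\mathcal V_0\oplus\mathcal V_1$ consists of the one-body operators. The map $R\mapsto\E P_gRP_g$ commutes with conjugation, so it is a scalar $\phi_j$ on $\mathcal V_j$. If $R^{(j)}$ is the component of $R$ in $\mathcal V_j$, then
\begin{align}
 \E\|P_gRP_g\|_2^2=\sum_{j=0}^4\phi_j\|R^{(j)}\|_2^2. \label{eq:phi}
\end{align}
From $\|P_gRP_g\|_2\le\|P_gR\|_2$ we get $\phi_j\le w/d=O(N^{-2})$.

For $j\ge2$ we need a better bound. By Eq.~\eqref{eq:W}, $W$ lies in the span of the $O(N^2)$ Fock states that occupy at most two blocks. Let $\Pi$ project onto this span. Then
\begin{align}
 \phi_j\|R_j\|_2^2\le\E\|\Pi g^\dagger R_jg\,\Pi\|_2^2 .
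\end{align}
Each Fock matrix element of $g^\dagger R_jg$ is a sum of $O(1)$ products of $2j$ entries of $g$ or $\bar g$, with bounded coefficients. Since $\E|g_{ab}|^{4j}=O(N^{-2j})$, H\"older's inequality bounds its mean square by $O(N^{-2j})$. The element vanishes unless the two states share $4-j$ quanta. For $j=2,3$ the states must then share a block, which leaves $O(N^3)$ pairs. For $j=4$ there are $O(N^4)$ pairs.

On the other hand $\|R_j\|_2^2=\Omega(N^{4-j})$, as is seen by placing $j$ quanta in mode $N$ and the others anywhere else. Therefore $\phi_2=O(N^{-3})$ and $\phi_3,\phi_4=O(N^{-4})$.

\textit{Compression of the resolvent.} Put $P_k=P_{g_k}$, $S=\sum_{k=1}^JP_k$ and $z=N^{-1/4}$, and define
\begin{align}
 G=(S+z)^{-1},\qquad G'=(S-P_J+z)^{-1}.
\end{align}
By irreducibility, $\E G'=\mu I$ for some $\mu>0$. We first show that the one-body part of $G'-\mu I$ is small.

A Hermitian one-body operator $R$ has eigenvalues $\lambda_i+\lambda_j+\lambda_k+\lambda_l$ for $i\le j\le k\le l$. Hence
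\begin{align}
 \|R\|_2^2&\ge\frac1{24}\sum_{i,j,k,l=1}^N(\lambda_i+\lambda_j+\lambda_k+\lambda_l)^2\notag\\
 &\ge\frac{N^3}6\sum_i\lambda_i^2\ge\frac{N^3}{96}\|R\|^2.
\end{align}
If $R$ is the one-body part of a Hermitian $\Delta$, then $\|R\|_2^2=\tr R\Delta\le\|R\|\,\|\Delta\|_1$. It follows that $\|R\|_2^2\le96\|\Delta\|_1^2/N^3$.

Resampling one $g_k$ changes $G'$ by an operator of rank at most $2w$ and norm at most $1/z$, so of trace norm at most $2w/z$. The Efron--Stein inequality \cite{blm} states that $\E\|Z-\E Z\|_2^2\le\frac12\sum_k\E\|Z-Z_k\|_2^2$, where $Z_k$ is $Z$ with its $k$th independent argument resampled. The one-body part of $G'-\mu I$ therefore has mean square norm $O(Jw^2/(z^2N^3))=O(N^3/z^2)$.

The remaining components have total square norm at most $d/z^2=O(N^4/z^2)$. As $G'$ is independent of $P_J$, Eq.~\eqref{eq:phi} and the bounds on $\phi_j$ give
\begin{align}
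 \E\|P_J(G'-\mu I)P_J\|_2^2=O(N/z^2).
\end{align}
Let $B$ be $P_JG'P_J$ restricted to the range of $P_J$. By the Cauchy--Schwarz inequality,
\begin{align}
 \frac1w\,\E\|B-\mu I\|_1=O\big(N^{-1/2}/z\big)=O(z). \label{eq:B}
\end{align}

\textit{Size of the kernel.} Let $\delta=z\,\E\tr G/d$, so that $0<\delta\le1$. Since $G\le G'$, we have $\mu\ge\delta/z$. The Woodbury identity gives $\tr P_JG=\tr B(I+B)^{-1}$. The function $u/(1+u)$ is increasing and 1-Lipschitz for $u\ge0$. Using $\tr SG=d-z\tr G$, the symmetry among the $P_k$, the inequality $Jw\ge d$ and Eq.~\eqref{eq:B}, we find
\begin{align}
 1-\delta=\frac Jd\,\E\tr P_JG&\ge\frac\mu{1+\mu}-O(z)\notag\\
 &\ge\frac\delta{\delta+z}-O(z).
\end{align}
Thus $\delta\le z/(\delta+z)+O(z)$, and multiplying by $\delta$ gives $\delta^2=O(z)$. The range of $S$ is $\sum_kg_kW$, and $\dim\ker S\le z\tr G$. The expected codimension is therefore at most $\delta d=O(N^{4-1/8})$, which proves Eq.~\eqref{eq:codim}.

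\subsection{Completing the span}

Let $U\subset L$ have codimension $\kappa\ge1$. We show that $U$ can be enlarged to $L$ by adding the spaces $\operatorname{span}_i\{x^3q_i\}$ for at most $2\kappa^{3/4}$ real linear forms $x$.

To each functional $\lambda$ that vanishes on $U$, associate the quartic polynomial $f_\lambda(a)=\lambda\big((a\cdot q)^4\big)$. Fourth powers span $L$, so these polynomials form a space of dimension $\kappa$. For $x=a\cdot q$, the functional $\lambda$ vanishes on every $x^3q_i$ exactly when $\nabla f_\lambda(a)=0$.

Choose a basis of this space with distinct lexicographic leading monomials, and let $\rho$ be the dimension spanned by their exponent vectors. A vector in that span is determined by some fixed $\rho$ of its coordinates. For an exponent vector these are nonnegative integers with sum at most four, so $\kappa\le\binom{\rho+4}4\le5\rho^4$.

Select $\rho$ basis polynomials $f_k$ and $\rho$ coordinates $a_i$ for which the matrix of leading exponents is invertible. In $\det(a_i\,\partial f_k/\partial a_i)$, the coefficient of the product of the leading monomials is the determinant of that matrix, which is nonzero. Hence for some real $a$ the map $\lambda\mapsto\nabla f_\lambda(a)$ has rank at least $\rho$.

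One linear form thus lowers $\kappa$ by at least $(\kappa/5)^{1/4}$. By concavity it lowers $\kappa^{3/4}$ by at least $\frac34\,5^{-1/4}>\frac12$. Iterating proves the claim.

Apply this to $U=\sum_kg_kW$. By Eq.~\eqref{eq:codim}, $o(N^3)$ linear forms suffice. Spanning is an open condition, so we may pad and perturb them to form $o(N^2)$ frames. Including each of these frames twice, with opposite signs, keeps the whole family null. Its spaces $T$ now span $L$, and by Eq.~\eqref{eq:w} its size is
\begin{align}
 (s+2)J+o(N^2)\le\frac{N^2}{36}\big(1+O(1/s)\big)+o(N^2).
\end{align}
Letting $N\to\infty$ and then $s\to\infty$ proves the bound $(1+o(1))N^2/36$.

For diagonal $\eta$, omit the spaces $\mathcal Q$ and $\mathcal Q'$ from Eq.~\eqref{eq:W}. The factor $3/2$ in Eq.~\eqref{eq:w} becomes $1$, and the rest of the proof is unchanged. This gives $(1+o(1))N^2/24$ fragments, each a combination of $N$ fourth powers.

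\section{Lower Bound at a Fixed Tolerance}\label{app:robust}

Let $M=\dim\mathcal P_\nu$, and consider the $2^M$ force fields whose monomial coefficients are all $\pm1$. We measure residuals by the Euclidean norm of the cubic and quartic coefficients in $q$ and $p$. Setting $p=0$ does not increase this norm, so it is enough to consider coordinate fragments.

The $M$ relevant coefficients of a sum of $K$ such fragments are nonzero polynomials of degree at most five in $n=3KN(N+1)/2$ parameters. Warren's theorem \cite{warren} states that $M\ge n$ real polynomials of degree at most $k$ in $n$ variables take at most $(4ekM/n)^n$ sign patterns in $\{\pm1\}^M$. For $k=5$ and $n\le M/20$, this is at most $(400e)^{M/20}<2^{0.51M}$.

Suppose the residual is less than $\|V\|/4=\sqrt M/4$. After a small perturbation of the parameters, no coefficient of the approximation vanishes. Each wrong sign contributes at least one to the squared residual, so fewer than $M/16$ signs are wrong. A Hamming ball of that radius contains at most $2^{0.34M}$ patterns. Hence all but a fraction $2^{-0.15M}$ of these force fields require
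\begin{align}
 K>\frac{\dim\mathcal P_\nu}{30N(N+1)}.
\end{align}
This is $\Omega(N)$ for $\nu=3$ and $\Omega(N^2)$ for $\nu=4$.

\section{Two Fragments for Symmetric Bent Triatomics}\label{app:c2v}

A $C_{2v}$ triatomic has a potential that is even in the antisymmetric stretch $q_3$. Therefore
\begin{align}
 V=f_4+f_3+q_3^2(g_2+g_1)+cq_3^4,
\end{align}
where $f_k$ and $g_k$ are forms of degree $k$ in $q_1,q_2$. The condition $N_f\le2$ is preserved under limits, so we may take $V$ generic.

Factor $f_4$ into two real quadratic forms. If $f_4$ has a nonreal root, one factor can be chosen definite. Otherwise, pairing adjacent roots brings the factors to $XY$ and a multiple of $(X-r_1Y)(X-r_2Y)$ with $r_1r_2>0$. Their span then contains the definite form $X^2+r_1r_2Y^2$. In both cases the factors can be diagonalized together, so in suitable linear coordinates
\begin{align}
 f_4&=\alpha x_1^4+\beta x_1^2x_2^2+\gamma x_2^4,\notag\\
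 g_2&=\mu_1x_1^2+\mu_2x_2^2+\mu_3y^2,\qquad y=x_1+x_2.
\end{align}
After a further small perturbation, $\alpha\beta\mu_3\ne0$.

Let $F_1$ be $f_4+q_3^2(\mu_1x_1^2+\mu_2x_2^2)+cq_3^4$ with each $x_i$ replaced by $x_i+u_i$. With $\bar y=y+v$ and $\bar x=x_2+\Lambda$, let
\begin{align}
 F_2=\mu_3q_3^2\bar y^2+\frac{\bar x^2}{2\Lambda}\Big(\lambda_1\bar y^2+\frac{\lambda_2}2\bar x^2+\lambda_3q_3^2\Big).
\end{align}
Both are coordinate fragments. As $\Lambda\to\infty$, the quartic part of $F_1+F_2$ tends to that of $V$. The cubic parts agree in the limit if
\begin{align}
 f_3&=u_1\partial_{x_1}f_4+u_2\partial_{x_2}f_4+\lambda_1x_2y^2+\lambda_2x_2^3,\\
 g_1&=2\mu_1u_1x_1+2\mu_2u_2x_2+2\mu_3vy+\lambda_3x_2.
\end{align}
In the basis $x_1^3,x_1^2x_2,x_1x_2^2,x_2^3$, the first equation is a linear system for $u_1,u_2,\lambda_1,\lambda_2$ with determinant $16\alpha\beta\neq0$. The second then fixes $v$ and $\lambda_3$, because $\mu_3\ne0$ and the forms $y,x_2$ are independent. By (R1), $N_f(V)\le2$.

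\end{document}
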